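\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\operatorname{tr}}

\title{Stringy Hidden Valleys for General MSSM Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which unitary type II MSSM quivers, with any number of nodes and any rational hypercharge embedding, can be made consistent by a hidden sector with vector-like messengers and no fractional charges. Every connected quiver can, using at most five hidden $U(1)$ nodes and messengers with the quantum numbers of leptons. The usual quiver conditions are only necessary for tadpole cancellation. We prove that on the orientifold of the Fermat quintic, for up to 34 nodes, they become necessary and sufficient once a parity condition is added. Each of our models therefore lifts to D6-brane charges which cancel the full Ramond-Ramond tadpole and leave only hypercharge massless. The parity condition forces electrically charged messengers in half of the three-node non-Madrid quivers. We also compute the $U(1)_bYY$ anomaly for all MSSM quivers. It never vanishes for hidden groups $U(N)$ with $N$ odd, and we classify the exceptions which confinement allows.
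\end{abstract}

\section{Introduction}

A hidden valley \cite{SZ} is a new gauge sector which communicates with the standard model through messenger fields. Field theory places few restrictions on such a sector. String theory can be more specific, because a gauge theory on D-branes must obey conditions that go beyond anomaly cancellation. When the visible sector violates them, new matter is mandatory.

Cveti\v c, Halverson and Piragua \cite{CHP} proposed that this matter consists of messengers, and called the resulting models stringy hidden valleys. Their messengers are chiral under an anomalous $U(1)_V$, which protects their masses. Most of their models also have a $U(1)_VYY$ anomaly, whose cancellation requires couplings to photons. Three questions were left open. The visible sectors were classified only for three nodes, and it was not shown that a general MSSM quiver has a valley. The conditions imposed were necessary for tadpole cancellation, but not known to be sufficient on any compact space. Finally, the argument for the anomaly covered three visible nodes and had a loophole for confining hidden sectors.

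We address all three questions.
\begin{enumerate}
\item For a quiver with at most 34 nodes and coprime ranks, we find necessary and sufficient conditions for it to arise from tadpole-cancelling three-cycle classes on the quintic orientifold. They are the known conditions together with a parity condition.
\item We find a necessary and sufficient condition for an MSSM quiver to have a valley without fractional charges. All connected quivers satisfy it. Whenever it holds, the valley can be chosen to lift to the quintic.
\item We give the $U(1)_bYY$ anomaly for any number of nodes and any embedding, and determine when confinement permits it to vanish.
\end{enumerate}
The lift is a statement about charges. We do not construct special Lagrangian representatives, so we do not claim supersymmetric vacua or control of the non-chiral spectrum.

The quiver conditions were developed in \cite{IMR,ADKS,CHR}, and their status as necessary conditions is stressed in \cite{CHL,ACRV}; see \cite{HL} for a review. We take the parametrization of hypercharge embeddings from \cite{ADKS}, where many quivers with up to four visible stacks were also realized in Gepner models. The closest work on completions is \cite{CHL}, which enumerates additions of up to five fields to three- and four-node quivers. The closest work on lifts is \cite{BBKL}, where a particular standard model quiver was realized by homology classes on the quintic, with a decoupled brane cancelling the remaining tadpole. Our parity condition has the form of Uranga's probe condition \cite{Uranga,GRS}, evaluated on a cycle that the quiver itself supplies. Relations between such conditions and a massless hypercharge were discussed in \cite{BISU}.

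Section \ref{sec:setup} sets up the conditions and describes the general MSSM quiver. Section \ref{sec:general} derives the three results in the order above. Section \ref{sec:examples} gives explicit quivers, and section \ref{sec:conclusions} summarizes.

\section{Basic Setup}
\label{sec:setup}

\subsection{Spectrum and String Consistency}

We use type IIa language and, as in \cite{CHP}, take all gauge factors to be unitary. A node $\alpha$ is a stack of $N_\alpha$ branes in a class $\pi_\alpha$ with image $\pi'_\alpha$, and $\pi_O$ is the class of the O6-plane. The net numbers of fields $(\alpha,\ov\beta)$ and $(\alpha,\beta)$ are $\pi_\alpha\cdot\pi_\beta$ and $\pi_\alpha\cdot\pi'_\beta$. The net numbers of antisymmetric and symmetric tensors are $A_\alpha,S_\alpha=\frac12(\pi_\alpha\cdot\pi'_\alpha\pm\pi_\alpha\cdot\pi_O)$. Tadpole cancellation and the masslessness of $\sum q_\alpha U(1)_\alpha$ read
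\begin{equation}
\sum_\alpha N_\alpha(\pi_\alpha+\pi'_\alpha)=4\pi_O,\qquad
\sum_\alpha \nu_\alpha(\pi_\alpha-\pi'_\alpha)=0,
\label{global}
\end{equation}
where $\nu$ is the primitive integer vector proportional to $(N_\alpha q_\alpha)$.

The chiral spectrum is equivalent to the data
\begin{equation}
K_{\alpha\beta}=\pi_\alpha\cdot(\pi_\beta+\pi'_\beta),\qquad o_\alpha=A_\alpha-S_\alpha .
\end{equation}
For $\alpha\neq\beta$, $K_{\alpha\beta}$ counts the bifundamentals between the two nodes, weighted by their $U(1)_\alpha$ charge, and $K_{\alpha\alpha}=A_\alpha+S_\alpha$. Thus any quiver defines $K$ and $o$, with $K\equiv K^T$ and $K_{\alpha\alpha}\equiv o_\alpha$ modulo 2. Intersecting \eqref{global} with each $\pi_\alpha$ gives the quiver conditions
\begin{equation}
KN=4o,\qquad \nu^TK=0 .
\label{quiver}
\end{equation}
On a $U(1)$ node $A_\alpha$ counts no massless states, so it is an integer that we may choose freely \cite{ADKS}. Eliminating it gives the conditions of \cite{CHP}, including their condition modulo 3.

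From now on the $q_\alpha$ are the coefficients of hypercharge. We use the charges
\begin{equation}
T_\alpha=(KN-4o)_\alpha,\qquad M_\alpha=\sum_\beta q_\beta N_\beta K_{\beta\alpha}+q_\alpha T_\alpha ,
\end{equation}
whose vanishing is equivalent to \eqref{quiver}. Consider a bifundamental between $\alpha$ and $\beta$ with hypercharge $Y$ and $U(1)_\alpha$ charge $s=\pm1$. The contributions to $(T_\alpha,M_\alpha)$ of this field, of a symmetric tensor, and of an antisymmetric tensor are respectively
\begin{equation}
N_\beta\,(s,Y),\qquad \big(N_\alpha+4,\;2q_\alpha(N_\alpha+2)\big),\qquad \big(N_\alpha-4,\;2q_\alpha(N_\alpha-2)\big).
\label{contrib}
\end{equation}
In particular, raising $A_\alpha$ by one on a $U(1)$ node subtracts $(3,2q_\alpha)$. Checking field by field gives the sum rule
\begin{equation}
\sum_\alpha N_\alpha(3M_\alpha-2q_\alpha T_\alpha)=4\tr Y .
\label{sumrule}
\end{equation}

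\subsection{Classifying MSSM Quivers with Any Number of Nodes}

An MSSM quiver has nodes $U(3)_a$ and $U(2)_b$, together with $U(1)$ nodes, each of which carries at least one MSSM field. Its fields are three families, one Higgs pair, and possibly MSSM singlets. We take the $q_\alpha$ rational, since otherwise a massless hypercharge implies a second massless $U(1)$.

An \emph{endpoint} is a node $\alpha$, with charge $q_\alpha$, or its image $\ov\alpha$, with charge $-q_\alpha$. Exchanging a node with its image reverses $q_\alpha$ and $T_\alpha$ and preserves $M_\alpha$. Let $n_Q$ be the total $U(1)_b$ charge of the three quark doublets and $n_L$ that of the other five doublets. Both are odd, and we orient $b$ so that $n_Q<0$. Following \cite{ADKS}, we can then write
\begin{equation}
q_a=x-\tfrac13,\qquad q_b=x-\tfrac12 .
\end{equation}
The Madrid embedding has $x=\frac12$ and the non-Madrid embedding has $x=0$.

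Let $c$ denote any abelian endpoint of charge $x$, and $d$ any of charge $x-1$. The realizations available for every $x$ are
\begin{equation}
Q:(a,\ov b),\quad u^c:(\ov a,d),\quad d^c:(\ov a,c),\quad
L,H_d:(b,\ov c),(\ov b,d),\quad H_u:(\ov b,c),(b,\ov d).
\end{equation}
An $e^c$ can join any two abelian endpoints whose charges add up to one; it is a symmetric tensor if they coincide. The remaining possibilities require special values of $x$:
\begin{itemize}
\item For $x=0$, some number $n_u$ of the $u^c$ can be antisymmetric tensors of $a$, and $n_e$ of the $e^c$ can be conjugate antisymmetric tensors of $b$. Then $A_b=-n_e$.
\item For $x=\frac12$, some number $n_d$ of the $d^c$ can be antisymmetric tensors of $a$, and one $Q$ can be $(a,b)$, giving $n_Q=-1$. Here $A_b$ counts singlets.
\item For $x=1$, $n_e$ of the $e^c$ can be antisymmetric tensors of $b$. Then $A_b=n_e$.
\end{itemize}
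Unless listed, $n_Q=-3$ and $n_u=n_d=n_e=A_b=0$. An endpoint $c$ always exists, supplied by $d^c$ if $x\neq\frac12$ and by $u^c$ if $x=\frac12$. An endpoint $d$ exists whenever $x\neq0$. The MSSM fields have at most $6+5+6$ abelian ends, so there are at most 19 nodes.

The charges $T_a$, $M_a$ and $M_b$ are the $SU(3)^3$, $SU(3)^2Y$ and $SU(2)^2Y$ anomalies, and so they vanish. The stringy charge on $b$ is the even integer
\begin{equation}
T_b^{\rm vis}=3n_Q+n_L-2A_b .
\label{Tb}
\end{equation}

\subsection{Hidden Sectors and Electric Charges}

A \emph{valley} for an MSSM quiver is an extension by hidden nodes which satisfies \eqref{quiver}. The new fields are messengers, with one visible and one hidden end, and MSSM singlets on the hidden nodes. The messengers together must be vector-like under the standard model group. Every hidden node is connected to the visible sector, and may contribute to hypercharge.

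A valley is \emph{conventional} if all color singlet combinations of its fields have integral electric charge, without any appeal to hidden confinement. Define the \emph{class} of a node to be $\pm q_\alpha$ modulo $\bZ$, except that $a$ and $b$ are assigned the class of $x$. In a conventional valley both ends of every field lie in the same class.

A confining $U(N)$ node allows more general charges. The baryon formed from $N$ messengers must still be integrally charged, since stable fractional charges are essentially excluded \cite{LS}. Hence
\begin{equation}
N\big(Y+\tfrac12\big)\in\bZ\quad\text{for weak doublets},\qquad NY\in\bZ\quad\text{for colorless weak singlets}.
\label{baryon}
\end{equation}

\section{General Structure of Stringy Hidden Valleys}
\label{sec:general}

\subsection{Tadpole Cancellation on a Compact Space}

Let $X$ be the quintic $\sum z_k^5=0$, and let the orientifold involution $R$ be complex conjugation. The O6-plane is an $\mathbb{RP}^3$, and $\Lambda=H_3(X,\bZ)$ is a unimodular lattice of rank $2g$ with $g=102$.

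\medskip\noindent\textbf{Result 1.}
\emph{Consider a quiver with $n\le34$ nodes whose ranks have no common factor. Let $W$ be the set of integer vectors in a rational subspace of $\mathbb{Q}^n$. There are classes $\pi_\alpha\in\Lambda$ which reproduce the chiral spectrum, cancel the tadpole, and leave massless exactly the $U(1)$'s spanned by $W$, if and only if}
\begin{equation}
KN=4o,\qquad \nu^TK=0,\qquad P(\nu)\equiv\tfrac12N^TK\nu=0 \bmod 2\qquad\text{for all }\nu\in W .
\label{exact}
\end{equation}

The new condition is easily read from the quiver. Since $\nu^TKN=0$, we may replace $K$ by $K-K^T$ in $P$, which gives
\begin{equation}
P(\nu)=\sum_{\text{fields }(\alpha,\ov\beta)}(N_\alpha\nu_\beta+N_\beta\nu_\alpha)\mod 2 .
\label{parity}
\end{equation}
We call fields of the form $(\alpha,\ov\beta)$ directed. Geometrically, $\sum\nu_\alpha\pi_\alpha$ is an invariant class and $P$ is its intersection with $\sum N_\alpha\pi_\alpha$. On any orientifold where this class supports a symplectic probe brane, $P=0$ is the condition of \cite{Uranga}. We do not claim that it is needed on all orientifolds.

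\subsubsection{The Charge Lattice}

We first show that $\Lambda$ has coordinates $\pi=(u,v)\in\bZ^g\times\bZ^g$, subject only to $u\equiv v$ modulo 2, in which
\begin{equation}
\pi'=(u,-v),\qquad \pi_\alpha\cdot(\pi_\beta+\pi'_\beta)=v_\alpha\cdot u_\beta,\qquad \pi_O=(2e,0),\quad e=(1,\dots,1).
\label{normal}
\end{equation}
The methods are standard in real algebraic geometry \cite{Krasnov}. We need three facts.

First, $\pi\cdot\pi'\equiv\pi\cdot\pi_O$ modulo 2. Intersection points away from the fixed locus occur in pairs; this is the reason that $A_\alpha$ and $S_\alpha$ are integers.

Second, $\pi_O$ is primitive. Act on the real locus with ${\rm diag}(1,1,\omega,\omega^2,\omega^3)$, where $\omega=e^{2\pi i/5}$, as in \cite{BDLR}. The image meets the real locus only at $[1:-1:0:0:0]$, and does so transversally in the local coordinates $z_3,z_4,z_5$. The intersection number is therefore $\pm1$.

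Third, every invariant class is of the form $\rho+\rho'$. To see this, consider the spectral sequence $H^p(\bZ_2;H^q(X;\bF))$ for equivariant cohomology. Because the degree of $X$ is odd, its even cohomology modulo 2 is spanned by the powers $1,h,h^2,h^3$ of the hyperplane class. Conjugation lifts to the hyperplane bundle, so $h$ extends equivariantly and all differentials from even rows vanish. A differential from the row $q=3$ can land only in $q=2$ or $q=0$. Multiplication by $h^2$ or $h^3$, respectively, kills its source and is injective on its target, so it also vanishes.

In degrees above six the equivariant cohomology equals that of the fixed locus \cite{Bredon}, and has dimension $\sum_k b_k(\mathbb{RP}^3;\bF)=4$. The four even rows account for all of it. Hence the row $q=3$ vanishes for large $p$, which means that $\ker(1+R)={\rm im}(1+R)$ on $\Lambda/2\Lambda$. An invariant class is then $\rho+\rho'+2\sigma$ with $\sigma$ invariant, and $2\sigma=\sigma+\sigma'$. This proves the third fact.

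Now let $\Lambda^+$ be the invariant sublattice. Since $R$ reverses the intersection form, $\Lambda^+$ is a primitive Lagrangian sublattice and $\Lambda/\Lambda^+$ is its dual. Associate to $\pi$ the vector $u=\pi+\pi'\in\Lambda^+$ and its image $v\in\Lambda/\Lambda^+$. These determine $\pi$. At fixed $v$, the vector $u$ ranges over one coset of $2\Lambda^+$, and this coset depends only on $v$ modulo 2. The resulting map $v\mapsto u$ modulo 2 is onto by the third fact, and hence invertible.

This map defines the bilinear form $\pi\cdot(\rho+\rho')$ modulo 2, which is symmetric and nondegenerate. Its diagonal is $\pi\cdot\pi_O$, which is not identically zero. Such a form has an orthonormal basis \cite{Albert}, in which $u\equiv v$ and $\pi_O\in\Lambda^+$ has all components odd. Finally, $GL(g,\bZ)$ is transitive on primitive vectors, and the stabilizer of one maps onto its stabilizer in $GL(g,\bF)$. We can therefore lift the basis so that all these components equal one. This proves \eqref{normal}.

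\subsubsection{Necessary and Sufficient Conditions}

For $\xi\in\bZ^n$, let $u_k(\xi)$ and $v_k(\xi)$ be the coordinates of $\sum\xi_\alpha\pi_\alpha$, and regard $K$ as a bilinear form on $\bZ^n$. By \eqref{normal}, a lift is the same as $g$ pairs of integer linear functions satisfying
\begin{equation}
K=\sum_{k=1}^g v_k\otimes u_k,\qquad u_k\equiv v_k \bmod 2,\qquad u_k(N)=4,\qquad v_k(W)=0,
\label{decomp}
\end{equation}
where the common kernel of the $v_k$ is exactly $W$. The intersections with the O6-plane are then $KN/4$, so they are correct precisely when $KN=4o$.

Necessity follows at once. All $v_k(N)$ are even because $u_k(N)=4$, and all $u_k(\nu)$ are even because $v_k(\nu)=0$. Thus $K(N,\nu)$ is a multiple of four. The evenness of $v_k(N)$ also shows that the probe conditions of \cite{Uranga} hold for every invariant class.

For sufficiency, assume \eqref{exact}. We solve \eqref{decomp} modulo 2, then modulo 4, and then exactly. Note that $N$ is primitive.

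\medskip\noindent\emph{Modulo 2.}
Let $U$, $V$ and $Z=U\cap V$ be the spaces of linear functions modulo 2 which vanish on $N$, on $W$, and on both. The form $K$ modulo 2 is symmetric and lies in $Z\otimes Z$. If its rank is $r>0$, it is a sum of at most $r+1$ terms $\ell\otimes\ell$ with $\ell\in Z$. Indeed, a form with nonzero diagonal can be diagonalized \cite{Albert}. Any other form acquires a nonzero diagonal, with no increase of rank, on adding $\ell\otimes\ell$ for a nonzero $\ell$ in its row space.

Adjoin further functions in identical pairs until the $\ell_k$ span $Z$. This gives $K\equiv\sum\ell_k\otimes\ell_k$ with at most $2\dim Z\le2n-2$ terms. Lift each $\ell_k$ to integer functions $v_k$ and $u_k$ with $v_k(W)=0$ and $u_k(N)=4$.

\medskip\noindent\emph{Modulo 4.}
The remainder $\Delta=K-\sum v_k\otimes u_k$ is even, and $\Delta(W,\cdot)=0$. Moreover
\begin{equation}
\Delta(\xi,N)=4\Big(o\cdot\xi-\sum_k v_k(\xi)\Big)\in8\bZ,
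\label{eight}
\end{equation}
because $o\cdot\xi\equiv K(\xi,\xi)\equiv\sum\ell_k(\xi)$ modulo 2. Hence $\Delta/2$ modulo 2 lies in $V\otimes U$. The parity condition says that it also vanishes on $(N,W)$, so its image in $(V/Z)\otimes(U/Z)$ is zero. Since the $\ell_k$ span $Z$,
\begin{equation}
\Delta/2\equiv\sum_k(\phi_k\otimes\ell_k+\ell_k\otimes\psi_k),\qquad \phi_k\in V,\quad\psi_k\in U .
\end{equation}
Lift $\phi_k$ and $\psi_k$ to integer functions vanishing on $W$ and $N$ respectively. Replace $v_k$ by $v_k+2\phi_k$ and $u_k$ by $u_k+2\psi_k$. The new remainder is divisible by four and still obeys \eqref{eight}.

\medskip\noindent\emph{The exact solution.}
Choose a basis $\tau,\epsilon_2,\dots,\epsilon_n$ of integer functions with $\tau(N)=1$ and $\epsilon_j(N)=0$. There are then integer functions $f_j$ vanishing on $W$ such that
\begin{equation}
\Delta=8f_1\otimes\tau+4\sum_{j\ge2}f_j\otimes\epsilon_j
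=2\Big(f_1-\sum_{j\ge2}f_j\Big)\otimes4\tau+\sum_{j\ge2}2f_j\otimes(4\tau+2\epsilon_j).
\end{equation}
These are $n$ further terms of the kind allowed in \eqref{decomp}.

It remains to fix the kernel. The $v_k$ span a space of dimension at least $\dim Z\ge n-{\rm rank}\,W-1$, so at most one unwanted $U(1)$ is massless. We remove it with two cancelling terms $(\pm2f)\otimes4\tau$, where $f$ vanishes on $W$ but not on the unwanted vector. We have used at most $3n\le102$ terms, and we set $v_k=0$ and $u_k=4\tau$ in the rest. This proves Result 1.

\subsection{Which MSSM Quivers Have a Valley}
\label{sec:exist}

For a class $C$ containing visible nodes, let $Y_C$ be the trace of hypercharge over the visible fields in $C$. If $C$ is not the class of $x$, this is the number of $e^c$ in $C$. For the class of $x$ it is minus the number of $e^c$ outside $C$. Set $m_C=0$ if every visible abelian node of $C$ has $q=0$. Otherwise set $m_C=1$ if the class has even denominator and $m_C=2$ if it has odd denominator.

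\medskip\noindent\textbf{Result 2.}
\emph{An MSSM quiver has a conventional valley if and only if}
\begin{equation}
Y_C\in m_C\,\bZ\qquad\text{for every class }C.
\label{crit}
\end{equation}
\emph{In that case it has one with abelian hidden nodes and colorless messengers which lifts to the quintic, with hypercharge the only massless $U(1)$. This valley has $|T_b^{\rm vis}|$ doublet messengers, which is the minimum possible. Every connected quiver satisfies \eqref{crit}. It needs at most five hidden nodes, with messengers in $(1,2)_{\pm1/2}$, $(1,1)_{\pm1}$ and $(1,1)_0$.}

\medskip
A connected quiver has a single class, with $Y_C=0$. The number of doublets is minimal because each changes $T_b$ by one unit.

\subsubsection{The Obstruction}

No field joins different classes, so \eqref{sumrule} holds in each class separately. In a conventional valley the messengers in $C$ therefore have total hypercharge $-Y_C$. Now add up $N_hM_h=0$ over the hidden nodes of $C$. Hidden fields have no hypercharge, so \eqref{contrib} gives
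\begin{equation}
Y_C=-2\sum_{h\in C,\;N_h=1}q_hA_h .
\end{equation}
If the $q_h$ have odd denominators, the integer $Y_C$ is even.

If $m_C=0$, then $x=0$ and $C$ is the class of $x$. The charged visible fields on its abelian nodes are the three $d^c$ and the five doublets, which contribute $3-4+1=0$ to $\sum M_i$. Adding up $N_\alpha M_\alpha=0$ over the visible nodes of $C$ shows that the messengers have total hypercharge zero. Hence $Y_C=0$, and \eqref{crit} is necessary.

\subsubsection{Constructing the Hidden Sector}

Assume \eqref{crit}. Call $|q|$ the \emph{level} of an abelian node. Add one hidden $U(1)$ node at each visible level, and at $|x-1|$ if that level is missing. For an abelian endpoint $i$, let $\hat\imath$ be the hidden endpoint with the same charge. Levels other than $|x|$ and $|x-1|$ come only from the three $e^c$. There are thus at most eight hidden nodes, and at most five if the quiver is connected. Any which end up without messengers are dropped.

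Orient the nodes of each level to have equal $q$, and define the \emph{level sum} as the total $(T,M)$ of its visible and hidden nodes. At level zero we ignore $T$ until step 4. Singlets then do not affect level sums.

\medskip\noindent\emph{Step 1: moving the charged leptons.}
Fix a visible endpoint $c$, and let $\hat d$ be the hidden endpoint of charge $x-1$. For each $e^c$ with two abelian ends $(i,j)$, add the vector-like pair
\begin{equation}
\ov{(i,\hat\jmath)}+(c,\ov{\hat d}).
\end{equation}
If the $e^c$ is a symmetric tensor, also raise $A_i$ by one, so that it contributes $(5,3)-(3,1)=(2,2)$ like a bifundamental. In the level sums, each such $e^c$ now counts as a field $(c,\ov d)$.

\medskip\noindent\emph{Step 2: cancelling $T_b$ and the level sums.}
Add $|T_b^{\rm vis}|/2$ copies of $(b,\ov{\hat c})+(b,\ov{\hat d})$, or of its conjugate, so that $T_b=0$. The non-abelian nodes are now consistent. The net numbers of doublets of the types $(b,\ov c)$ and $(b,\ov d)$, including messengers, differ by three. By $T_b=0$ they are $6+\delta$ and $3+\delta$, where $\delta=A_b-\frac32(n_Q+3)$. The only contributions to level sums are
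\begin{align}
\Sigma_c&=(3-n_d)(3,1)+(6+\delta)(-2,-1)+(3-n_e)(1,1)\nonumber\\
&=(-3n_d-2\delta-n_e,\;-n_d-\delta-n_e),\\
\Sigma_d&=(3-n_u)(3,-2)+(3+\delta)(-2,1)+(3-n_e)(-1,1)\nonumber\\
&=(-3n_u-2\delta+n_e,\;2n_u+\delta-n_e).
\end{align}
Both vanish unless $x$ is special, and the special cases are as follows.
\begin{itemize}
\item For $x=\frac12$ we have $d=\ov c$, and the two combine into $-n_d(3,1)$.
\item For $x=0$ we have $\Sigma_d=(n_e-n_u)(3,-2)$, while $c$ has level zero and $M=0$.
\item For $x=1$ we have $\Sigma_c=-n_e(3,2)$, while $d$ has level zero and $M=0$.
\end{itemize}
Each remainder is a multiple of $(3,2q)$. We remove it by shifting $A$ on a visible node of that level, or on the hidden node if there is no visible one. The latter is needed only for $x=0$, $n_u=3$ and $n_e<3$, with no visible node at level one. The quiver is then disconnected, and \eqref{crit} implies $m_C=2$ for the class of $x$.

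\medskip\noindent\emph{Step 3: cancelling the individual $M$-charges.}
All level sums now vanish, and all $M_i$ are integers. For a visible abelian node $i$, let $z_i$ denote the operation which raises $M_i$ by one and lowers $M_{\hat\imath}$ by one. Write $z\sim0$ if the combination $z$ can be produced by vector-like messengers and shifts of $A$ without changing level sums. Such combinations form a group, and we must show that $\sum M_iz_i\sim0$. There are three moves.
\begin{enumerate}
\item[(a)] If $q_i=q_j$, choose a hidden endpoint $h$ with $q_i+q_h=\pm1$. One exists because every level is $|x|$, $|x-1|$, or the level of an end of an $e^c$. The pair $(i,h)+\ov{(j,h)}$ gives $z_i\sim z_j$.
\item[(b)] If $k=q_i+q_j$ is an integer, the pair $(i,\hat\jmath)+\ov{(\hat\imath,j)}$ gives $k(z_i-z_j)\sim0$.
\item[(c)] If $2q_i=r/t$ in lowest terms, opposite shifts of $A_i$ and $A_{\hat\imath}$ by $t$ give $rz_i\sim0$.
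\end{enumerate}
Move (a), together with move (b) at $k=1$, identifies all $z_i$ within each connected component of the visible quiver. A component not containing $a$ contains an $e^c$, and so has endpoints whose charges differ by one. Any other node of its class can thus be reached by (b) with two consecutive values of $k$. It follows that all $z_i$ in a class are equivalent to a single $z_C$.

If $m_C\neq0$, the class has visible endpoints with charges $q$ and $q-1$, namely $c$ and $d$ or those supplied by an $e^c$. Move (c) then gives $rz_C\sim(r-2t)z_C\sim0$. Since $\gcd(r,2t)=m_C$, we have $m_Cz_C\sim0$.

Finally, because the level sums vanish, $\sum_{i\in C}M_i$ is minus the total $M$ of the hidden nodes of $C$. By steps 1 and 2 it equals $Y_C$, up to an even number in the exceptional case of step 2. Condition \eqref{crit} now gives $\sum M_iz_i\sim0$. For a connected quiver $\sum M_i=0$, so only messengers with $|Y|=1$ are used in this step.

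\medskip\noindent\emph{Step 4: cancelling the individual $T$-charges.}
Singlets $(i,\ov{\hat\imath})$ and their conjugates move all $T$-charge to the hidden nodes without changing any $M$. At nonzero levels it vanishes there, by the level sums. At level zero there is always a visible node $i$. The pair $(i,\hat\imath)+(\ov i,\hat\imath)$ changes $T_{\hat\imath}$ by two, and a shift of $A_{\hat\imath}$ changes it by three, so it too can be cancelled. The quiver now satisfies \eqref{quiver}.

\medskip\noindent\emph{Step 5: the parity condition.}
The numbers $3q_a$ and $2q_b$ generate both $x$ and $1$ over the integers. Hence $\nu_\alpha=\lambda N_\alpha q_\alpha$, where $\lambda$ is the least common denominator of the abelian charges.

Suppose $\lambda$ is even. Then $\nu_\alpha\equiv\lambda wN_\alpha$ modulo 2 throughout the class of $w$, and every term of \eqref{parity} vanishes.

Suppose $\lambda$ is odd and no node has level zero. Orient the abelian nodes of each non-integral class to have equal $q$ modulo 1, and those of the integral class to have $q$ of one sign, in each case matching $x$ if it lies in that class. All visible fields are then directed, and the messengers above can be chosen directed. The only nonzero $A_\alpha$ are the opposite pairs from move (c). Hence $N^TK\nu=N^T(K+K^T)\nu=2\sum\nu_iA_i=0$.

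Suppose $\lambda$ is odd and there is a visible node $i$ at level zero. There is then a hidden node $h$ with $q_h=1$. The messengers
\begin{equation}
(i,h)+(i,\ov h)+(\ov i,\hat\imath)+(\ov i,\ov{\hat\imath})
\label{flip}
\end{equation}
change no $T$- or $M$-charge, but change $N^TK\nu$ by $2\lambda$. We add them if $P=1$.

The final quiver satisfies \eqref{exact} with $W=\bZ\nu$ and has at most $19+8=27$ nodes. Result 1 gives the lift, which completes the proof of Result 2.

\subsection{Anomalies and Axionic Couplings}
\label{sec:anom}

Let $\cA_\alpha=\tr\,(Q_\alpha Y^2)$, where $Q_\alpha$ generates $U(1)_\alpha$. If $\cA_\alpha\neq0$, the Green-Schwarz mechanism requires a coupling $\phi\,F_Y\wedge F_Y$. As in the corresponding argument of \cite{CHP}, we assume in this subsection that there is no chiral excess of singlets on $b$. Define
\begin{equation}
\cA_0=-\tfrac43n_Q+3A_b\;\in\;\{\tfrac43,\,-5,\,-2,\,1,\,4,\,7,\,10,\,13\}.
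\label{A0}
\end{equation}

\medskip\noindent\textbf{Result 3.}
\emph{Consider any valley of any MSSM quiver which satisfies \eqref{baryon}.}
\begin{enumerate}
\item[(i)] \emph{If it is conventional, then $\cA_b\in\cA_0+8\bZ$, and so $|\cA_b|\ge1$. If its doublet messengers have $|Y|=\frac12$, then $\cA_b=\cA_0$.}
\item[(ii)] \emph{If all hidden $N_h$ are odd, then $\cA_b\neq0$.}
\item[(iii)] \emph{Let the $N_h$ be arbitrary, and let all doublet messengers have the same $U(1)_b$ charge, as in \cite{CHP}. Then $\cA_b=0$ if and only if the valley is of one of the eight types in table \ref{tab}.}
\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{l|c|l}
Visible sector & $\cA_0$ & Doublet pairs with $|Y|\neq\frac12$\\ \hline
$n_Q=-3,\ A_b=0$ & $4$ & $4[0]$,\quad or\quad $[0]+4[1/4]$\\
$x=1,\ n_e=1$ & $7$ & $7[0]$,\quad or\quad $4[0]+4[1/4]$\\
$x=0,\ n_e=1$ & $1$ & $[0]$\\
$x=0,\ n_e=3$ & $-5$ & $4[3/4]$,\quad or\quad $[0]+2[1]$,\quad or\quad $3[0]+[3/2]$
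\end{tabular}
\caption{Doublet messengers for which $\cA_b=0$. The symbol $k[Y]$ denotes $k$ copies of $(1,2)_Y+(1,2)_{-Y}$, counting hidden colors.}
\label{tab}
\end{table}

\subsubsection{For All Valleys}

Label the doublet messengers by $m$, counting hidden colors, and let $s_m=\pm1$ be their $U(1)_b$ charges. Then
\begin{equation}
\cA_b=\tfrac16n_Q+\tfrac12n_L+8q_b^2A_b+2\sum_m s_mY_m^2,\qquad 3n_Q+n_L-2A_b+\sum_m s_m=0 .
\end{equation}
We eliminate $n_L$ and use that $q_b^2=\frac14$ whenever $A_b\neq0$. This gives
\begin{equation}
\cA_b=\cA_0+2\sum_m s_m\big(Y_m^2-\tfrac14\big).
\label{master}
\end{equation}
The abelian nodes have dropped out, whatever their number.

Fix $Y\neq0$ and write $Y+\frac12=j/D$ in lowest terms. By \eqref{baryon}, $D$ divides $N_h$ for every node on which a doublet of hypercharge $\pm Y$ ends. The hypercharges $Y$ and $-Y$ occur equally often, so the sum of $s_m$ over both is a multiple of $2D$. They therefore contribute an integer multiple of $4j(j-D)/D$ to \eqref{master}. For odd $D$ the product $j(j-D)$ is even, and this contribution lies in $(8/D)\bZ$.

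In case (i) every $D$ is one, and in case (ii) every $D$ is odd. In neither case can $Y=0$ occur. None of the values \eqref{A0} has a numerator divisible by eight, which proves (i) and (ii).

The argument of \cite{CHP} relied on the visible contribution not being an integer. For $n_Q=-3$ it is an integer, so the finer congruence is needed even for three nodes.

\subsubsection{For Confining Hidden Sectors}

In case (iii) there are $p$ doublet pairs, all of charge $s$. By \eqref{master}, the anomaly vanishes exactly when
\begin{equation}
\sum_{\rm pairs}(1-4Y^2)=s\,\cA_0,\qquad sp=A_b-\tfrac12(3n_Q+n_L).
\label{zero}
\end{equation}
Call each summand the weight of the pair; it is at most one. Pairs with $Y\neq0$ come in blocks of $D$, with total weight $4j(D-j)/D$.

If $n_Q=-1$, then $p\le4$. Only a block with $D=3$ has non-integral weight, and it forces $s=1$. Its weight is $\frac23$ modulo 1, whereas $\cA_0=\frac43$. There is no solution.

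If $n_Q=-3$, then $2+A_b\le sp\le7+A_b$. The case $s=-1$ requires $A_b=-3$ and a single pair of weight five, which is impossible. So $s=1$, and $4+3A_b\le p$ gives $A_b\le1$ and $p\le8$. The blocks of non-integral weight have $D\in\{3,5,6,7,8\}$. Within eight pairs they occur singly or in the combinations $\{3,3\}$ and $\{3,5\}$, and none of these has integral weight. Hence $D\in\{1,2,4\}$, and the possible blocks are
\begin{equation}
\begin{array}{c|cccccc}
\text{block}&[0]&[1/2]&4[1/4]&4[3/4]&2[1]&[3/2]\\ \hline
\text{weight}&1&0&3&-5&-6&-8
\end{array}
\end{equation}
together with blocks of weight at most $-21$, which are too negative to appear.

If a negative block is present, the total weight is at most $p-8\le A_b-1$. This can equal $4+3A_b$ only for $A_b=-3$. Then $p\le4$ and the weight is $-5$, which gives the last row of table \ref{tab}. Otherwise there are $k$ blocks $[0]$ and $l$ blocks $4[1/4]$, with $k+3l=4+3A_b$ and $k+4l\le7+A_b$. The solutions are the first three rows. This proves (iii).

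\subsubsection{For Abelian Nodes}

At a visible abelian node $i$, each doublet contributes $\pm\frac12$ to $\cA_i$, and every other visible field contributes a number with odd denominator. By \eqref{baryon}, so does every messenger if the $N_h$ are odd. In that case $\cA_i\neq0$ at each node carrying an odd number of the five doublets, and at least one such node exists.

With three visible nodes we can say more, because all colorless singlet messengers end on $c$. Those with hypercharge $\pm j/D$ have total $U(1)_c$ charge in $2D\bZ$ and contribute an element of $(2/D)\bZ$. Thus $\cA_c\neq0$ unless some $N_h$ is divisible by four.

\section{Example Quivers}
\label{sec:examples}

\subsection{Extensions of the Madrid Embedding}

\subsubsection{An Explicit Lift and Its $Z'$ Bosons}

Take three copies each of $Q=(a,\ov b)$, $u^c=(\ov a,\ov c)$, $d^c=(\ov a,c)$ and of $e^c$ as a symmetric tensor of $c$, with four doublets $(\ov b,\ov c)$ and $H_u=(b,c)$. Then $T_b^{\rm vis}=-12$. Add a $U(1)$ node $h$ with $q_h=\frac12$ and six copies of $(b,h)+(b,\ov h)$. In the order $(a,b,c,h)$ we have $N=(3,2,1,1)$, $\nu=(1,0,1,1)$, $o=0$, and
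\begin{equation}
K=\begin{pmatrix}0&3&-6&0\\-3&0&-3&12\\0&-3&6&0\\0&0&0&0\end{pmatrix},\qquad
\begin{array}{c|c|c}
k&v_k&u_k\\ \hline
1&(1,0,-1,0)&(1,4,-7,0)\\
2&(0,1,0,0)&(-2,1,-4,12)\\
3&(-1,-1,1,0)&(1,1,-1,0)\\
4,5&\pm(0,0,2,-2)&(0,0,0,4)\\
6,\dots,102&0&(0,0,0,4)
\end{array}
\end{equation}
The table solves \eqref{decomp}, with only hypercharge massless. The anomaly is $\cA_b=-\frac12-\frac32+6=4$, in agreement with \eqref{A0}.

Setting $v_4=v_5=0$ gives a second lift with the same chiral spectrum, in which $U(1)_h$ is also massless. This is the light hidden hypercharge boson of \cite{CHP}. The two lifts show that the quiver permits this $Z'$ but does not require it.

\subsubsection{Valleys Without a $U(1)_VYY$ Anomaly}

The confinement loophole does occur. Take a three-node Madrid quiver with $n_Q=-3$ and $n_L=-1$, whose visible fields give $\cA_b=-1$. Add $(b,h)+(b,\ov h)$ to a $U(4)$ node with $q_h=\frac14$. Add also one $(b,k)$ to a $U(2)$ node with $q_k=0$, and one antisymmetric tensor of $k$. The conditions \eqref{exact} hold, and $\cA_b=-1+16\cdot\frac1{16}=0$. This is the entry $[0]+4[1/4]$ of table \ref{tab}.

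When $T_b^{\rm vis}=0$, the $U(1)$'s which act on the messengers can all be free of this anomaly, even without confinement. Take three abelian nodes $1,2,3$ with $q=\frac12$, and
\begin{gather}
Q:\ (a,b)+2(a,\ov b),\qquad u^c:\ 3(\ov a,\ov3),\qquad d^c:\ 3(\ov a,3),\nonumber\\
L,H_d:\ 2(b,\ov1)+2(b,\ov3),\qquad H_u:\ (\ov b,3),\qquad e^c:\ (2,3)+2\,{\rm Sym}_3 .
\end{gather}
Before choosing the $A_i$, the charges $(T,M)$ are $(-4,-2)$, $(1,1)$ and $(9,3)$, so nodes 1 and 2 are inconsistent. The messengers $(1,h)+(\ov2,\ov h)$ with $q_h=\frac12$ make every charge a multiple of $(3,1)$. Yet $\cA_1=\cA_2=\cA_h=0$. Result 3 therefore has no extension to arbitrary messenger nodes.

\subsection{Extensions of the Non-Madrid Embedding}

In a three-node quiver with $x=0$ we have $N=(3,2,1)$ and $\nu=(-1,-1,0)$, so every directed field contributes one to \eqref{parity}. Let $c_d$ and $c_L$ be the total $U(1)_c$ charges of the three $d^c$ and of the five doublets. There are three directed $Q$ and $(c_d+3)/2$ directed $d^c$, and the number of directed doublets is $(c_L-3)/2$ modulo 2. Hence
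\begin{equation}
P=1+\tfrac12(c_d+c_L)\mod2 .
\end{equation}
If all messengers are MSSM singlets, the new fields have $\nu=0$ at both ends and do not change $P$.

The known tadpole condition is $c_L=\pm3$, which does not involve $c_d$. For each $c_L$, two of the four values of $c_d$ give $P=1$. Thus 20 of the 40 quivers counted in \cite{CHP} have $P=1$, including 8 of the 16 which pass all the known conditions. Any valley of these quivers on the quintic has electrically charged messengers, and by \eqref{flip} one charged pair is enough.\footnote{Here it matters that the hidden nodes are unitary and connected to the visible sector. For instance, a brane with no chiral matter which nevertheless contributed to hypercharge could change $\nu$.} The Fayet and SQCD examples of \cite{CHP}, whose messengers are neutral, lift exactly when their visible sector has $P=0$.

For a quiver with no conventional valley, start from one of these and realize the three $e^c$ instead as symmetric tensors of a fourth node with $q=\frac12$. The class of $x$ then has $Y_C=-3$, which violates \eqref{crit}.

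\subsection{A General Embedding}

For any $x$, take nodes $a,b,c,d$ with bifundamental quarks, $e^c=3(c,\ov d)$, four doublets $(b,\ov c)$ and $H_u=(b,\ov d)$. Then $T_b^{\rm vis}=-4$, $(T_c,M_c)=(4,2)$ and $(T_d,M_d)=(4,-2)$. All charges are cancelled by two copies of
\begin{equation}
\big[(b,\ov{\hat c})+(b,\ov{\hat d})\big]+\big[(\hat c,\ov d)+(\ov c,\hat d)\big]+\big[(\ov c,\hat c)+(\ov d,\hat d)\big].
\end{equation}
The three brackets illustrate steps 2, 3 and 4 of section \ref{sec:exist}. Every field is directed and every $A_\alpha$ vanishes, so $P=0$. Again $\cA_b=4$.

\section{Conclusions}
\label{sec:conclusions}

We have extended the study of stringy hidden valleys from three-node visible sectors to all unitary MSSM quivers with rational hypercharge, and from necessary conditions to tadpole cancellation on a compact Calabi-Yau orientifold.
\begin{itemize}
\item A conventional valley exists exactly when \eqref{crit} holds. Every connected quiver has one, with at most five hidden $U(1)$ nodes and lepton-like messengers.
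\item On the quintic, the conditions \eqref{exact} are the only constraints from brane charges for quivers with up to 34 nodes and coprime ranks. Our valleys satisfy them, with no filler branes and no additional massless $U(1)$.
\item The parity condition is independent of the known ones. It is automatic for conventional Madrid models, and forces charged messengers in half of the three-node non-Madrid models.
\item In conventional valleys the visible sector fixes the $U(1)_bYY$ anomaly modulo 8, and it is nonzero. With confinement and doublet messengers of equal $U(1)_b$ charge, it vanishes only for the spectra of table \ref{tab}.
\end{itemize}

Any further obstruction to these models on the quintic must come from conditions beyond charge conservation, such as the existence of mutually supersymmetric branes in the required classes. It would also be useful to find the analog of Result 1 for orientifolds with several O6-planes, and for quivers with orthogonal or symplectic nodes.

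\end{document}
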